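\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newcommand\tht{\vartheta}
\newcommand\ii{\mathrm{i}}
\newcommand\der{\partial}
\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand\ket[1]{\left|{#1}\right>}
\title[A short proof of the eight-vertex sum rule]{A short proof of the sum rule for the eight-vertex model at $\eta=\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zinn-Justin's sum rule for the eight-vertex model
at $\eta=\pi/3$: the half-specialized partition function, and with it the
squared norm of the XYZ ground state, is a product of four determinants,
whose homogeneous limits obey bilinear differential recurrence relations.
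The inhomogeneous eigenvector, whose existence was previously assumed, is
constructed. All the recurrence relations are read off from three
coefficients of one Wronskian identity.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the {\em sum rule}\/ of Zinn-Justin \cite{ZJ} for the
eight-vertex model in odd size at $\eta=\pi/3$, which accounts for
observations of \cite{MB,RS} on the ground state of the XYZ chain. The
derivation in \cite{ZJ} has three stages, and we change each of them.

First, \cite{ZJ} deduces exchange and recurrence relations for an
eigenvector from a conjecture on its analytic form; the later work
\cite{BH} assumes the same conjecture. We use these relations to
{\em define}\/ the vector, so that nothing is assumed
(sect.~\ref{sec:vec}). Second, \cite{ZJ} extracts a double zero from the
partition function, expresses the rest by Pfaffians, and factors the
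Pfaffians. We go to the four determinants in a single induction
(sect.~\ref{sec:Z}). Third, \cite{ZJ} obtains the differential recurrence
relations from the Toda equation and two linear equations in many
variables, by an elimination that is done case by case and not written out.
Rosengren \cite{R2,R3,Rsum} has since developed a complete theory of more
general polynomials, which passes through a many-variable Schr\"odinger
equation, minor identities and Painlev\'e~VI. We use one identity between
algebraic functions of one variable, which treats all cases together and can
be expanded by hand (sect.~\ref{sec:hom}). This is the main simplification.

In \cite{ZJ} the normalization of the homogeneous vector is adjusted rather
than derived. We derive it in appendix~\ref{app}, which is needed only for
part (ii) of the theorem below.

\subsection{Transfer matrix on the combinatorial line}
Throughout, $\eta=\pi/3$, $L=2n+1$, $p=e^{\ii\pi\tau}$ with
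$\mathrm{Im}\,\tau>0$, and $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$. Put
\[
\tht(x)=\frac{\tht_1(x,p)}{\tht_1(\eta,p)},\qquad
r(x)=\tht(x+\eta)=\tht(2\eta-x),\qquad
\delta(x)=\tht(\eta-x)\tht(\eta+x).
\]
We normalize Baxter's $R$-matrix \cite{Bax} as
\[
R(x)=\frac1{a+b}
\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix},
\qquad
\begin{aligned}
a&=\tht_4(2\eta,p^2)\tht_4(x,p^2)\tht_1(x+2\eta,p^2),\\
b&=\tht_4(2\eta,p^2)\tht_1(x,p^2)\tht_4(x+2\eta,p^2),\\
c&=\tht_1(2\eta,p^2)\tht_4(x,p^2)\tht_4(x+2\eta,p^2),\\
d&=\tht_1(2\eta,p^2)\tht_1(x,p^2)\tht_1(x+2\eta,p^2).
\end{aligned}
\]
The denominator $a+b$ is a constant multiple of $r(x)$. Site $i$ carries a
space $\mathbb C^2$ and a parameter $x_i$, and $R_{ij}$ without an argument
means $R(x_j-x_i)$ acting on sites $i,j$. With an auxiliary site $0$, the
transfer matrix is $T=\mathrm{Tr}_0\,R_{0L}\cdots R_{01}$. In this
normalization the eigenvector equations of \cite{ZJ} are
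\begin{equation}\label{eig}
T\Psi_L=\Psi_L\quad\text{for all }x_0,\qquad
F_*\Psi_L=(-1)^n\Psi_L,\qquad F_*=\textstyle\prod_i\sigma^x_i .
\end{equation}
The {\em partition function}\/ is
$Z_L(x_1,\ldots,x_L)=\Psi_L(-x_1,\ldots,-x_L)^t\,\Psi_L(x_1,\ldots,x_L)$.

\subsection{Homogeneous limit}\label{sec:HL}
Let $\zeta=\tht_1^2(\eta,p^2)/\tht_4^2(\eta,p^2)$ and $\alpha=1-\zeta^2$.
The associated periodic XYZ Hamiltonian is
$-\frac12\sum_i(J_4\sigma^x_i\sigma^x_{i+1}+J_3\sigma^y_i\sigma^y_{i+1}
+J_2\sigma^z_i\sigma^z_{i+1})$, with couplings
\begin{equation}\label{J}
J_2=-\frac12,\qquad J_3=\frac1{1+\zeta},\qquad J_4=\frac1{1-\zeta}.
\end{equation}
Hagendorf and Li\'enardy \cite[Thm.~1.1 and sect.~2]{HL} proved the
following. For $0<p<1$, $x_1=\cdots=x_L=0$ and generic real $x_0$, the
kernel of $T-1$ has dimension two and is the space of ground states of this
Hamiltonian, with energy $-\frac L2(J_2+J_3+J_4)$. Since $\prod_i\sigma_i^z$
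commutes with $T$ and anticommutes with $F_*$, the solutions of \eqref{eig}
then form a line. We use this result only to identify the vector that we
construct.

Let $\Phi_L(\zeta)$ be the ground state with $F_*=(-1)^n$, normalized as in
\cite{ZJ}: its entries are coprime real polynomials in $\zeta$, and the
entry $\uparrow^n\downarrow^{n+1}$ equals $1$ at $\zeta=0$.

\subsection{The sum rule}
For any three couplings with $1/J_2+1/J_3+1/J_4=0$, define $A$, $B$, $h$ by
\[
h(w,w')=1-Aww'+Bww'(w+w'),\qquad h(w,w)=\textstyle\prod_{k}(1-w/J_k).
\]
The values \eqref{J} give $A=4-\alpha$ and $B=\alpha$. Set $H_0=1$ and
\begin{gather}\label{H}
H_{2m}(w_1,\ldots,w_{2m})=
\frac{\prod_{i\le m<j}h(w_i,w_j)}
{\prod_{i<j\le m}(w_i-w_j)\prod_{m<i<j}(w_i-w_j)}\,
\det_{i\le m<j}\frac1{h(w_i,w_j)},\\
X_n(w_1,\ldots,w_n)=2^{n+1}
\prod_{\substack{S\subset\{J_2,J_3,J_4\}\\ |S|\equiv n\ (\mathrm{mod}\ 2)}}
H_{n+|S|}(w_1,\ldots,w_n,S).\notag
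\end{gather}
For fixed $S$ and $n+|S|=2m$, write $K_n=H_{2m}(0,\ldots,0,S)$; this is
$H_{2m}(S)$ in \cite{ZJ}. We also put $K_{-1}=1$ if $|S|=1$, and
$K_{-1}=3/2$ if $|S|=3$.

\begin{theorem*}
Let $\Psi_L$ be the solution of \eqref{eig} constructed in
sect.~\ref{sec:vec}, and take the couplings \eqref{J}.

\textup{(i)} Let $C=\tht_2(0,p)/(2\tht_2(\eta,p))$, a cube root of
$1/\alpha$, and $w_i=-C\tht^2(x_i)/\delta(x_i)$. Then
\[
Z_L(x_1,\ldots,x_n,-x_1,\ldots,-x_n,0)
=C^{n(n+1)}\,X_n(w_1,\ldots,w_n)\prod_{i=1}^n\delta(x_i)^{2n+1}.
\]

\textup{(ii)} The squared norm of $\Phi_L$ is $X_n(0,\ldots,0)$.

\textup{(iii)} For every $S$ and every $n\ge1$ with $n+|S|=2m$,
\begin{equation}\label{main}
C_0K_{n+2}K_{n-2}=C_1K_nK_n''-C_2(K_n')^2+C_3K_nK_n'+C_4K_n^2,
\end{equation}
where primes are derivatives in $\alpha$, $\Gamma=(\alpha-1)(\alpha+8)$, and
\begin{align*}
C_0&=4\alpha L^2(L^2-4),\qquad C_1=4\alpha\Gamma^2L^2,\qquad
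C_2=4\alpha\Gamma^2(L^2-4),\\
C_3&=2\Gamma\big(3L^2\alpha(\alpha+4)+8\alpha\ell-L(L+1)A^2\big),\\
C_4&=\alpha L^2\big(2\Gamma\ell'-(\alpha+2)\ell+3(n+2)(4n-1)A\big)
+4\alpha\ell^2-L(L+1)A^2\ell,\\
\ell&=L\alpha\sum_{J\in S}J^2-m(m-1)(\alpha+2)
-\frac{n+3|S|-4}2\sum_{J\in S}\frac1J .
\end{align*}
\end{theorem*}

For $S=\emptyset$, $\{J_2\}$, $\{J_3,J_4\}$, $\{J_2,J_3,J_4\}$ these are the
four lists of coefficients in \cite[app.~D]{ZJ}, up to misprints there:
$C_1$ and $C_3$ appear at half their values (compare \cite[sect.~4.3]{ZJ}),
and the last $C_2$ has the wrong sign.

\section{Construction of the ground state eigenvector}\label{sec:vec}
\subsection{Exchange and recurrence relations}
We use the standard properties of $R$. It is a symmetric matrix and
satisfies the Yang--Baxter equation, and $R(0)$ is the permutation
$\mathcal P$. Shifting $x$ by $\pi$ or $\pi\tau$ conjugates $R(x)$ by
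$\sigma^z$ or $\sigma^x$ respectively, acting on either site. At $\eta=\pi/3$,
unitarity and crossing carry no scalar factors:
\[
R(x)R(-x)=1,\qquad R(x)+R(-x-2\eta)=1.
\]
Let $s=\ket{\uparrow\downarrow}-\ket{\downarrow\uparrow}$. As $R-\frac12$ is
a combination of $\sigma^x\otimes\sigma^x$, $\sigma^y\otimes\sigma^y$,
$\sigma^z\otimes\sigma^z$, we have $R_{ki}(x)s_{ij}=(1-R_{kj}(x))s_{ij}$.
It follows that
\begin{equation}\label{sing}
R(-2\eta)=1-\mathcal P=ss^t,\qquad
R_{kj}R_{ki}\,s_{ij}=s_{ij}\quad\text{if }x_j=x_i+2\eta .
\end{equation}

For an ordering $o$ of the sites, let $\Psi_L^o$ be $\Psi_L$ with the sites
and their parameters taken in the order $o$. All the $\Psi_L^o$ lie in the
same tensor product.

\begin{proposition*}
There are entire functions $\Psi_L$ of the differences of $x_1,\ldots,x_L$,
with $\Psi_1=\ket\uparrow+\ket\downarrow$, that satisfy \eqref{eig} and
\begin{gather}
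\begin{aligned}
\Psi_L(\ldots,x_i+\pi,\ldots)&=\textstyle\prod_{k\ne i}\sigma_k^z\ \Psi_L,\\
\Psi_L(\ldots,x_i+\pi\tau,\ldots)&=
(-p)^{-n}e^{-\ii\sum_k(x_i-x_k)}\,\sigma_i^x\,\Psi_L,
\end{aligned}\label{per}\\
\Psi_L^{\cdots ji\cdots}=R_{ij}\,\Psi_L^{\cdots ij\cdots},\label{exch}\\
\Psi_L^{\cdots ij\cdots}=\prod_{k\ne i,j}r(x_k-x_j)\
s_{ij}\otimes\Psi_{L-2}^{\cdots\,\cdots}
\qquad\text{if }x_j=x_i+2\eta.\label{rec}
\end{gather}
\end{proposition*}

These are the relations that \cite{ZJ} deduces from its Conjecture~1, on the
pattern of \cite{DFZJ}; they also resemble the form factor axioms
\cite{Smi}. The proof is by induction on $n$. Relations \eqref{exch} and
\eqref{rec} prescribe $\Psi_L$ on a divisor, and we show that any consistent
data on this divisor extend. From now on $n\ge1$.

\subsection{Extension from a divisor}\label{sec:ext}
Let $\mathbb T$ be the quotient of $(\mathbb C/\Lambda)^L$ by simultaneous
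translations, an abelian variety of dimension $2n$. The shifts in
\eqref{per} commute with each other and with $F_*$. Shifting all variables
by $\pi$ gives the factor $1$, and shifting all by $\pi\tau$ gives
$(-1)^nF_*$. So \eqref{per} defines a vector bundle $\mathcal E$ on
$\mathbb T$, whose fibre is the eigenspace $F_*=(-1)^n$. Each $R_{ij}$ is a
meromorphic endomorphism of $\mathcal E$. For $i<j$ let
$\Theta_{ij}\subset\mathbb T$ be the image of the hyperplane
$x_j=x_i+2\eta$, and let $\Theta$ be the union of the $\Theta_{ij}$.

{\em Holomorphic sections of $\mathcal E$ on the $\Theta_{ij}$ that agree on
pairwise intersections extend to a holomorphic section on $\mathbb T$.}

Indeed, two components of $\Theta$ meet transversally. Three components
have independent equations unless they are $\Theta_{ij}$, $\Theta_{jk}$,
$\Theta_{ik}$, and these do not meet because $2\eta\notin\Lambda$. So the
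data define a section on $\Theta$ outside a subset of codimension two in
$\Theta$. A hypersurface is Cohen--Macaulay, and sections of a vector bundle
on it therefore extend across such a subset.

The obstruction to extending from $\Theta$ to $\mathbb T$ lies in
$H^1(\mathbb T,\mathcal E(-\Theta))$. This group injects into that of the
pull-back under multiplication by $2$, where the multipliers become scalar.
Now $\Theta$ is the divisor of $\prod_{i<j}r(x_j-x_i)$, and it is ample
because $\sum_{i<j}(x_i-x_j)^2$ is positive definite on real differences.
The multiplier of this product is a constant times
$e^{-2\ii\sum_k(x_i-x_k)}$, the {\em square}\/ of the exponential in
\eqref{per}. So the pull-back of $\mathcal E(-\Theta)$ is a sum of line
bundles with the Chern class of the pull-back of $-\frac12\Theta$. By
Kodaira's vanishing theorem, a negative line bundle has no cohomology in
degrees below the dimension. As $1<2n$, the obstruction vanishes.

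\subsection{The data on the divisor}
To each pair of orderings attach the product of $R$-matrices dictated by
\eqref{exch}, and call it {\em transport}. By the Yang--Baxter equation and
unitarity it does not depend on the sequence of transpositions used. In
particular it involves only those pairs of sites whose order changes.

Fix $i,j$ and let $x_j=x_i+2\eta$. If $i$ immediately precedes $j$ in $o$,
let $\phi_{ij}^o$ be the right hand side of \eqref{rec}. These vectors are
transports of one another, by \eqref{sing} and by \eqref{exch} in size
$L-2$. Transport then defines $\phi^o_{ij}$ for every $o$ in which $i$
precedes $j$. The result is holomorphic: it is reached by moving $j$ to the
right, and the denominator $r(x_k-x_j)$ of each $R_{jk}$ is cancelled by the
prefactor in \eqref{rec}. Moreover $F_*=(-1)^n$ on $\phi^o_{ij}$, and
\eqref{per} holds in each $x_k$, $k\ne i,j$. This follows by induction from
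$\sigma^x_i\sigma^x_js_{ij}=\sigma^z_i\sigma^z_js_{ij}=-s_{ij}$ and the
multipliers $-1$ and $-p^{-1}e^{-\ii(2x_k-x_i-x_j)}$ of $r(x_k-x_j)$.
Taking $o=12\cdots L$, we get a section $\phi_{ij}$ of $\mathcal E$ on each
$\Theta_{ij}$.

We compare two of them at a generic point of an intersection. There we may
transport to any ordering that preserves the order of the pairs of sites
whose difference is fixed.
\begin{itemize}
\item On $\Theta_{ij}\cap\Theta_{kl}$ with four distinct sites, use the
ordering $ijkl\cdots$. By \eqref{rec} in size $L-2$, both sections equal
$\prod_{q\ne i,j,k,l}r(x_q-x_j)r(x_q-x_l)\,
s_{ij}\otimes s_{kl}\otimes\Psi_{L-4}$ times $\tht(t-\eta)\tht(t+\eta)$,
with $t=x_l-x_j$ for one and $t=x_j-x_l$ for the other. This factor is even.
\item On $\Theta_{ij}\cap\Theta_{jk}$ both vanish, through the uncancelled
factors $r(x_k-x_j)=\tht(3\eta)$ and $r(x_i-x_k)=\tht(-3\eta)$.
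\item On $\Theta_{ij}\cap\Theta_{ik}$, $j<k$, we have $x_j=x_k$, so
$\phi_{ik}^{ijk\cdots}=\mathcal P_{jk}\phi_{ik}^{ikj\cdots}
=\phi_{ij}^{ijk\cdots}$. Likewise on $\Theta_{ik}\cap\Theta_{jk}$, $i<j$,
we have $\phi_{ik}^{ijk\cdots}=\mathcal P_{ij}\phi_{ik}^{jik\cdots}
=\phi_{jk}^{ijk\cdots}$.
\end{itemize}
By sect.~\ref{sec:ext} the $\phi_{ij}$ extend to a section $\Psi_L$. It
satisfies \eqref{per}, \eqref{rec} and $F_*\Psi_L=(-1)^n\Psi_L$, and by
relabelling $\Psi_L^o$ restricts to $\phi^o_{ij}$ whenever $i$ precedes $j$
in $o$.

\subsection{Exchange relation and eigenvalue}
Say that an entire vector function $f$ has {\em degree}\/ $N$ if
$f(t+\pi)=Mf(t)$ and $f(t+\pi\tau)=e^{-2\ii Nt}M'f(t)$, where $M,M'$ are
constant matrices whose squares are nonzero scalars. Its entries are theta
functions of order $4N$ for $2\Lambda$. So $f=0$ if $f$ has more than $N$
zeros modulo $\Lambda$.

Consider the two sides of \eqref{exch} as functions of a third variable
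$x_k$, the others being generic. They have degree $n$. By construction they
agree at $x_k=x_l+2\eta$ for $l$ before $k$, and at $x_k=x_l-2\eta$ for $l$
after $k$. These are $2n>n$ points, which proves \eqref{exch}.

By the Yang--Baxter equation, $(T-1)\Psi_L$ also satisfies \eqref{exch}. It
vanishes on $\Theta_{i,i+1}$ by \eqref{sing}, \eqref{rec} and induction
($T=1$ in size $1$). By transport it vanishes on all of $\Theta$. After a
translation we may put $x_1=t$, $x_2=-t$. Then
$r(t-x_0)r(-t-x_0)(T-1)\Psi_L$ has degree $L+2$ in $t$. It has $4$ zeros
from $\Theta_{12}$ and $2(L-2)$ from the $\Theta_{1k}$ and $\Theta_{2k}$,
$k>2$. Since $2L>L+2$, it is zero. This proves the proposition.

By sect.~\ref{sec:HL} and semicontinuity, the solution of \eqref{eig} is
unique up to a scalar for generic parameters. The vector postulated in
\cite[Conj.~1]{ZJ} has the same multipliers as $\Psi_L$ under $\pi$ and
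$2\pi\tau$, and its entries have no common factor. The ratio of $\Psi_L$ to
any such vector is thus periodic and without poles, hence constant. So our
theorem contains the conditional statement of \cite{ZJ}.

\section{Partition function}\label{sec:Z}
As in \cite{ZJ}, we follow Korepin's method \cite{Kor} and compare
recurrence relations.

\subsection{Recurrence relation}
By \eqref{exch} and $R(-x)^tR(x)=1$, the function $Z_L$ is symmetric. By
\eqref{per} it is $\pi$-periodic in $x_i$, and gains the factor
$p^{-2n}e^{-2\ii\sum_k(x_i-x_k)}$ under $x_i\to x_i+\pi\tau$.

Let $x_1=x-\eta$, $x_2=x+\eta$ and $P=\prod_{k>2}\tht(x-x_k)$. Then
\eqref{rec} gives $\Psi_L=-P\,s_{12}\otimes\Psi_{L-2}$. At the opposite
parameters, \eqref{sing}, \eqref{exch} and \eqref{rec} give
$s_{12}s_{12}^t\Psi_L=\Psi_L^{21\cdots}=-P\,s_{12}\otimes\Psi_{L-2}$.
Therefore
\begin{equation}\label{recZ}
Z_L(x-\eta,x+\eta,x_3,\ldots,x_L)=\prod_{k>2}\tht^2(x-x_k)\
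Z_{L-2}(x_3,\ldots,x_L),\qquad Z_1=2.
\end{equation}

\subsection{The determinants}
Call $(w,w',w'')$ a {\em wheel}\/ if its sum is $A/B$ and its product is
$1/B$. The wheels are the fibres of the map
\[
y(w)=1/w+Aw-Bw^2,\qquad\text{and}\qquad
y(w)-y(t)=-\frac{(w-t)\,h(w,t)}{wt}.
\]
For a wheel we have
\begin{equation}\label{hw}
h(w,t)=Bw(t-w')(t-w'').
\end{equation}
With $y_i=y(w_i)$ and a sign depending only on $m$,
\begin{equation}\label{alt}
H_{2m}=\pm\frac{\prod_iw_i^{m-1}}{\prod_{i<j}(w_i-w_j)}\,
\det\big(1,y_i,\ldots,y_i^{m-1},w_i,w_iy_i,\ldots,w_iy_i^{m-1}\big)_{i\le2m}.
\end{equation}
This is a classical identity (cf.\ \cite[Thm.~4.2]{Oka}). To prove it,
replace the powers of $y$ by the Lagrange basis for the nodes
$y_{m+1},\ldots,y_{2m}$. The lower left block becomes the identity, and
eliminating it turns the determinant into
$\pm\prod_{i\le m<j}(y_i-y_j)\det_{i\le m<j}\frac{w_i-w_j}{y_i-y_j}$, which
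gives \eqref{H}. By \eqref{alt}, $H_{2m}$ is a symmetric polynomial of
degree at most $m-1$ in each variable, and is polynomial in $A,B$.

If $w_m,w_{2m}$ tend to two members $w',w''$ of a wheel, only the corner
entry in \eqref{H} has a pole, and \eqref{hw} gives
\begin{equation}\label{recH}
H_{2m}(w_1,\ldots,w_{2m-2},w',w'')=(B/w)^{m-1}\prod_{k=1}^{2m-2}(w-w_k)\
H_{2m-2}(w_1,\ldots,w_{2m-2}).
\end{equation}
For $B=1$ this implies
\begin{equation}\label{recX}
\begin{aligned}
X_n(w',w'',w_3,\ldots)&=w^{1-2n}h(w,w)^2\prod_{k>2}(w-w_k)^4\
X_{n-2}(w_3,\ldots),\\
X_n(J,w_2,\ldots)&=w^{1-n}(w-J)\prod_{k>1}(w-w_k)^2\ X_{n-1}(w_2,\ldots),
\end{aligned}
\end{equation}
where in the second line $J$ is a coupling and $w$ completes the wheel
$(w,J,J)$. For the first line, note that the four values of $m-1$ add up to
$2n-1$, that each coupling lies in two of the sets $S$, and that
$h(w,w)=2\prod_k(w-J_k)$. For the second, apply \eqref{recH} to the two
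factors with $J\in S$. Their values of $m-1$ add up to $n$, and the other
two couplings contribute $(w-J')(w-J'')=\frac12w(w-J)$, by \eqref{hw} at
$t=w$.

\subsection{Uniformization}
Let $w(x)=-\tht^2(x)/\delta(x)$, an even elliptic function of order two. The
product of $w(x)$, $w(x-\eta)$, $w(x+\eta)$ is $1$. Their sum has periods
$\eta,\pi\tau$ and at most one simple pole per cell, so it is a constant
$A$. They thus form a wheel, with $B=1$.

Taking for $x$ the half-periods
$\gamma_{2,3,4}=\frac\pi2,\frac{\pi+\pi\tau}2,\frac{\pi\tau}2$ shows that the
roots of $h(w,w)$ are the three distinct numbers
$J_k=w(\gamma_k\pm\eta)=\tht_k(2\eta,p)/\tht_k(0,p)$. By Landen's formulae,
$\tht_4^2(x,p^2)\mp\tht_1^2(x,p^2)$ equals $\tht_3(x,p)\tht_4(0,p)$ and
$\tht_4(x,p)\tht_3(0,p)$ respectively, so $J_3/J_4=(1-\zeta)/(1+\zeta)$.
Since $\sum1/J_k=0$, the numbers $CJ_k$ are the couplings \eqref{J}, and
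$C^3=1/\alpha$. Multiplying all variables and couplings by $C$ divides
$H_{2m}$ by $C^{m(m-1)}$ and $X_n$ by $C^{n(n+1)}$. So it suffices to prove
(i) with the present $w$ and $J_k$, and with $C$ replaced by $1$.

We need four identities, in which $w=w(x)$:
\begin{equation}\label{theta}
\begin{aligned}
\tht(t-x)\tht(t+x)&=\delta(t)\delta(x)\,(w-w(t)),&\quad
\delta(2x)&=\delta(x)^4\,h(w,w),\\
\delta(x\pm\eta)&=\tht(x)\tht(x\mp\eta),&
\delta(x-\eta)\delta(x+\eta)&=w\,\delta(x)^2.
\end{aligned}
\end{equation}
For the first two, compare zeros and multipliers and put $x=0$. The last
two follow from $3\eta=\pi$.

\subsection{Half-specialization}
Let $Y_n=Z_L(x_1,\ldots,x_n,-x_1,\ldots,-x_n,0)/\prod_i\delta(x_i)^{2n+1}$.
It is symmetric, and even and elliptic in each $x_i$. The numerator vanishes
at $x_i=\pm\eta$, by \eqref{recZ} with $x=0$. So $Y_n$ is a polynomial of
degree at most $2n$ in each $w_i=w(x_i)$. We claim that it satisfies
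\eqref{recX}.

For $x_1=x-\eta$, $x_2=x+\eta$, two uses of \eqref{recZ} produce the factor
\[
\delta(2x)^2\tht^4(x)\prod_{k>2}\tht^4(x-x_k)\tht^4(x+x_k),
\]
and \eqref{theta} turns this into the first line of \eqref{recX}.

Next let $x_1=\beta=\gamma+\eta$, with $\gamma$ one of the half-periods, and
put $w=w(\gamma)$, $J=w(\beta)$. As a function of $t$,
$Z_L(\beta,t,\pm x_2,\ldots,\pm x_n,0)$ has the same multipliers as
$g(t)=\delta(t)^{n-1}\tht(t-\gamma)\tht(t-\eta)$. Since
$-\beta\equiv\gamma-\eta$ modulo $\Lambda$, its value at $-\beta$ is its
value at $\gamma-\eta$ times
\[
\frac{g(-\beta)}{g(\gamma-\eta)}
=-\tht(\beta+\gamma)\frac{\delta(\beta)^n}{\delta(\gamma-\eta)^n}
=-\frac{(w-J)\,\delta(\beta)^{2n+1}}{w^n\,\delta(\gamma)^{2n-1}} .
\]
By \eqref{recZ}, the value at $\gamma-\eta$ is
$-w\,\delta(\gamma)^{2n-1}\prod_{k>1}\delta(x_k)^2(w-w_k)^2\,Z_{L-2}$. This
gives the second line of \eqref{recX}.

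Now $Y_0=X_0=2$. By induction and symmetry, $Y_n$ and $X_n$ agree at the
$2n+1$ points $w_1=J_2,J_3,J_4$ and $w_1=w(x_k\pm\eta)$, $k=2,\ldots,n$.
Both have degree at most $2n$ in $w_1$, so they are equal. This proves (i).

\section{Homogeneous limit of the partition function}\label{sec:hom}
We fix $S$, and write $n+|S|=2m$ and $\nu=n+\frac12$. The plan is to leave
one argument of $H_{2m}$ free. The resulting function has $K_n$ and
$K_{n-2}$ as its two extreme coefficients, and satisfies a form of the
non-stationary Lam\'e equation of \cite{BM}. As in \cite{R2}, the equation
holds because the operator preserves a one-dimensional space. We then expand
the Wronskian of the solutions of indices $n$ and $n+2$. (The quantum
Wronskian of two solutions of the same index is expanded in \cite{MB}.)

\subsection{Preliminaries}\label{sec:prel}
We have $H_2=1$, and \eqref{recH} gives $H_4=A-B\sum w_i+B^2\prod w_i$. For
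$n\ge1$,
\begin{equation}\label{ends}
H_{2m}(w,0,\ldots,0,S)=K_n+\dot K_nw+\cdots+K_{n-2}(-Bw)^{m-1},
\end{equation}
which defines $\dot K_n$. The top coefficient comes from \eqref{recH} with
$w'\to0$ and $w''\sim-w\to\infty$ if $n\ge2$, and from $H_2$, $H_4$ if
$n=1$.

No $K_n$ vanishes identically. To see this, let $\zeta\to1$ in \eqref{J}, as
in \cite[app.~B]{ZJ}. Then $h(w,w')\to1-4ww'$, and Cauchy's determinant
gives $H_{2m}\to2^{m(m-1)}$. If one argument is $J_4\to\infty$, then
$h(J_4,w)\sim-2J_4w$ is half of what it would be in Cauchy's determinant,
and the limit is divided by $2^{m-1}$. These limits hold for generic
arguments, hence for all, as the degrees are bounded. The case $\zeta\to-1$
is symmetric. So $K_n$ is a polynomial in $\zeta$, nonzero at $\zeta=\pm1$.

Now let the couplings be distinct and subject only to $\sum1/J=0$. They are
the critical points of $y(w)$, and satisfy $2BJ^2=AJ-1/J$. The critical
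values are $y_J=\frac12(3/J+AJ)$, and
\[
\Delta(y)=\prod_J(y-y_J)=y^3-\mu y^2-\tfrac92Ay+\mathrm{const},\qquad
\mu=\frac{A^2}{4B}.
\]
Define a derivation by $D(1/J)=\frac34J^{-2}-\frac12A$. It preserves
$\sum1/J=0$, and
\[
DA=-\tfrac92B,\quad DB=-\mu B,\quad D\mu=\mu^2-\tfrac94A,\quad
D\log J=BJ^2-\frac1{4J},\quad Dy_J=y_J^2-\tfrac{15}4A.
\]
We extend $D$ to functions of $y$ and the couplings by
$Dy=y^2-\frac{15}4A$.

\subsection{A Wronskian identity}\label{sec:W}
Let $\mathcal M_S$ be the space of functions
$\psi=f(w)\prod_{J\notin S}(y-y_J)^{1/2}$ that are finite for
$w\ne0,\infty$, where $f$ is rational and sums to zero over each wheel. We
regard $\psi$ as a multivalued function of $y$. Near $y_J$, finiteness means
that all its branches are holomorphic in $t=(y-y_J)^{1/2}$. Now
$\sqrt\Delta\,\der_y$ is a holomorphic multiple of $\der_t$, and
$Dt=\frac12(y+y_J)t$. Hence $\sqrt\Delta\,\der_y$ maps $\mathcal M_S$ to the
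space of the complementary set, while multiplication by $y$ and $D$ (acting
on holomorphic families) preserve $\mathcal M_S$.

For large $y$ the wheel consists of $w_0=1/y+O(y^{-3})$ and
$w_\pm\sim\pm(-By)^{1/2}/B$. Put
\[
\psi^\I=\psi(w_0),\qquad\psi^\II=\psi(w_+)-\psi(w_-),\qquad
W(\psi,\chi)=\psi^\I\chi^\II-\psi^\II\chi^\I,
\]
with the same square roots on the three branches. Because of the zero sums,
$W$ is alternating in $w_0,w_+,w_-$. So it equals the two square root
prefactors times $\sqrt\Delta$ times a rational function of $y$. As it is
finite for finite $y$, we conclude that for $\psi\in\mathcal M_S$ and
$\chi\in\mathcal M_{S'}$,
\begin{equation}\label{poly}
W^2\text{ is a polynomial in }y,\text{ and so is }W/\sqrt\Delta
\text{ if }S=S'.
\end{equation}

For $n\ge1$ define
\[
Q_n=w^{n-m}\prod_{J\in S}(w-J)\ H_{2m}(w,0,\ldots,0,S),\qquad
\psi_n=\frac{w\,Q_n}{h(w,w)}\prod_{J\notin S}(y-y_J)^{1/2}.
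\]
By \eqref{alt} and continuity, $Q_n$ is a linear combination of the $y^k$
and $wy^k$. By \eqref{hw}, $w/h(w,w)$ and $w^2/h(w,w)$ sum to zero over each
wheel. The zero of $h(w,w)$ at $J$ is cancelled by $w-J$ or by
$(y-y_J)^{1/2}$. So $\psi_n\in\mathcal M_S$. From \eqref{ends} we read off
\begin{equation}\label{asy}
\begin{aligned}
\psi_n^\I&=u_n\,y^{(1-n)/2}\Big(1+\frac{\kappa_n-\mu/2}{y}+\cdots\Big),&
\quad u_n&=K_n\prod_{J\in S}(-J),\\
\psi_n^\II&=v_n\,y^{n/2}(1+\cdots),&v_n&=K_{n-2}(-B)^{-1/2},
\end{aligned}
\end{equation}
where the brackets are power series in $1/y$ and
$\kappa_n=\dot K_n/K_n+\frac B2\sum_{J\in S}J^2$. Comparing leading terms
and using \eqref{poly}, we obtain
\begin{equation}\label{wr}
\psi_n^\I\psi_{n+2}^\II-\psi_n^\II\psi_{n+2}^\I=u_nv_{n+2}\sqrt\Delta .
\end{equation}

\subsection{A differential equation}
The operator $\mathcal L_n=(\sqrt\Delta\,\der_y)^2-D-\frac14n(n-1)y$
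preserves $\mathcal M_S$. If $c$ depends only on the couplings, then
\begin{equation}\label{mono}
\begin{split}
\mathcal L_n(cy^\rho)={}&\big(\rho-\tfrac n2\big)\big(\rho-\tfrac{1-n}2\big)
c\,y^{\rho+1}-(Dc+\mu\rho^2c)\,y^\rho\\
&+\tfrac32A\rho(4-3\rho)c\,y^{\rho-1}+O(y^{\rho-2}).
\end{split}
\end{equation}
The first term vanishes for both exponents in \eqref{asy}. So
$\chi=\mathcal L_n\psi_n$ satisfies $\chi^\I=O(y^{(1-n)/2})$ and
$\chi^\II=O(y^{n/2})$. By \eqref{poly}, $W(\psi_n,\chi)=0$ and
$W(\chi,\psi_{n+2})$ is a constant multiple of $\sqrt\Delta$. For generic
couplings, \eqref{wr} and Cramer's rule now give
\begin{equation}\label{lame}
\mathcal L_n\psi_n=\lambda_n\psi_n,
\end{equation}
with $\lambda_n$ independent of $y$. The constant $\lambda_n$ will drop out.

\subsection{Linear relation}
Write
\[
\psi_n^\I=u_ny^{(1-n)/2}\Big(1+\frac{f_1}y+\frac{f_2}{y^2}+\cdots\Big),\quad
\psi_{n+2}^\II=v_{n+2}y^{(n+2)/2}\Big(1+\frac{g_1}y+\frac{g_2}{y^2}+\cdots\Big),
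\]
so that $f_1=\kappa_n-\mu/2$. The second product in \eqref{wr} starts at
order $y^{-1/2}$. The coefficients of $y^{1/2}$ and $y^{-1/2}$ in \eqref{wr}
are therefore
\begin{equation}\label{coef}
g_1=-\kappa_n,\qquad
\frac{K_{n+2}K_{n-2}}{K_n^2}=f_2+f_1g_1+g_2+\frac{\mu^2+18A}8 .
\end{equation}
The leading terms of \eqref{lame} for $\psi_n^\I$ and, if $n\ge3$, for
$\psi_n^\II$ are
\begin{equation}\label{first}
\begin{aligned}
\nu(\kappa_n-\mu/2)&=\lambda_n+D\log u_n+\mu(n-1)^2/4,\\
(\nu-2)\kappa_{n-2}&=\lambda_n+D\log v_n+\mu n^2/4 .
\end{aligned}
\end{equation}
Their difference is
$\nu\kappa_n-(\nu-2)\kappa_{n-2}=D\log(K_n/K_{n-2})+\sum_{J\in S}D\log J$.
With $\epsilon=\sum_{J\in S}1/J$, this says that
$(\nu\dot K_n-DK_n)/K_n$ decreases by $\epsilon/4$ from $n-2$ to $n$. Hence
\begin{equation}\label{lin}
\nu\dot K_n=DK_n-\tfrac18(n+3|S|-4)\,\epsilon K_n,
\end{equation}
provided this holds for $n=1,2$. It does, by the following values, taken
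from $H_2$ and $H_4$:
\[
\begin{array}{c|cccc}
(n,|S|)&(2,0)&(1,1)&(2,2)&(1,3)\\\hline
K_n&1&1&A/2-B/\epsilon&A/2\\
\dot K_n&0&0&-B&-3B/2\\
DK_n&0&0&A\epsilon/4-3B&-9B/4
\end{array}
\]
Here $\epsilon=0$ in the first and last columns.

\subsection{Bilinear recurrence relation}
The next terms of \eqref{lame} for $\psi_n^\I$ and $\psi_{n+2}^\II$, with
$\lambda_n$ and $\lambda_{n+2}$ eliminated by \eqref{first}, are
\begin{align*}
2(1+\nu)f_2&=Df_1+\nu f_1^2+n\mu f_1+\tfrac38(n-1)(3n+5)A,\\
2(1-\nu)g_2&=Dg_1-\nu g_1^2-(n+1)\mu g_1+\tfrac38(n+2)(3n-2)A.
\end{align*}
Insert them in \eqref{coef}. The terms in $\mu^2$ cancel, and we are left
with
\begin{equation}\label{bil}
(\nu^2-1)\frac{K_{n+2}K_{n-2}}{K_n^2}
=\nu D\kappa_n+\kappa_n^2-(n+1)\mu\kappa_n+\tfrac3{16}(n+2)(4n-1)A .
\end{equation}
Together with \eqref{lin}, this is the recurrence relation for every $S$.

It remains to express it in terms of $\alpha$. On a function homogeneous of
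degree $k$ in the $1/J$, restricted to the couplings \eqref{J}, $D$ acts as
\begin{equation}\label{Dal}
D=\tfrac12\Gamma\der_\alpha-\tfrac k4(\alpha+2)
=\tfrac14\zeta(9-\zeta^2)\der_\zeta-\tfrac k4(3-\zeta^2);
\end{equation}
it is enough to check this on $1/J_2$ and $A$. The degrees of $K_n$ and
$\kappa_n$ are $m(m-1)$ and $1$. So \eqref{lin} reads
$2L\kappa_n=2\Gamma K_n'/K_n+\ell$, and \eqref{bil} multiplied by
$16\alpha L^2K_n^2$ is \eqref{main}. This proves (iii).

For example, take $S=\emptyset$. Then $\kappa_2=0$ gives $K_4=A=3+\zeta^2$,
and $\kappa_4=-B/A$ gives $K_6=A^3-B^2=26+29\zeta^2+8\zeta^4+\zeta^6$.

\section{Conclusion and prospects}
The sum rule follows from the relations \eqref{per}--\eqref{rec} and the
Wronskian identity \eqref{wr}. The same relations are the starting point for
the scalar products computed in \cite{BH}, and they no longer depend on a
conjecture. The clause of \cite[Conj.~1]{ZJ} stating that the inhomogeneous
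entries are all nonzero and have no common factor was not needed, and we
have not addressed it. Neither have we given a formula for the entries of
$\Psi_L$, or for $Z_L$ without half-specialization. It would be interesting
to know whether the extension argument of sect.~\ref{sec:ext} applies to
open boundaries.

\appendix
\section{Normalization of the homogeneous vector}\label{app}
We prove (ii). The couplings are \eqref{J}, and $X_n$ stands for the
polynomial $X_n(0,\ldots,0)$ in $\zeta$. By (i), it suffices to show that
$C^{-n(n+1)/2}\Psi_L(0,\ldots,0)=\pm\Phi_L$.

\subsection{The trigonometric limit}\label{sec:trig}
Split $\Psi_L$ along the joint eigenspaces of $\prod_{k<L}\sigma^z_k$ and
$\sigma^x_L$. By \eqref{per}, each piece $f$ is an ordinary theta function
of order $n$ in $x_L$. For a suitable $q\in\{1,2,3,4\}$ it is therefore
given by the interpolation formula
\[
f(x_L)=\sum_{j=1}^nf(z_j)\frac{\tht_q(x_L-z_j+t,p)}{\tht_q(t,p)}
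\prod_{\substack{k\le n\\k\ne j}}\frac{\tht(x_L-z_k)}{\tht(z_j-z_k)},
\]
with $z_j=x_j+2\eta$ and $t=\sum_{j\le n}z_j-\frac12\sum_{k<L}x_k$. The
values $f(z_j)$ are pieces of the $\phi_{jL}$. By induction, $\Psi_L$ is
meromorphic in $(x,p)$ for $|p|<1$, and no slice $p=\mathrm{const}$ lies in
its polar set. It is entire in $x$ for each $p\ne0$, so it is holomorphic.
At $p=0$ it is a trigonometric polynomial of degree at most $n$ in $x_L$.

At $p=0$, $R(x)$ acts on two equal spins as the scalar $r(-x)/r(x)$. Divide
the entry $\uparrow^n\downarrow^{n+1}$ by
$\prod_{i<j\le n}r(x_j-x_i)\prod_{n<i<j}r(x_j-x_i)$. By \eqref{exch} the
quotient is symmetric in each of the two blocks of variables, so it has no
poles. By the degree bound it is independent of $x_L$, and hence of
$x_{n+1}$. Setting $x_{n+1}=x_n+2\eta$, we find from \eqref{rec} and
induction that it is $\pm1$. As $r(0)=1$, this entry of
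$\Psi_L(0,\ldots,0)$ is $\pm1$ at $p=0$.

\subsection{The zeros of \texorpdfstring{$X_n$}{Xn}}
We show that {\em the zeros of $X_n$ are simple and avoid
$\{0,\pm1,\pm3\}$}. The points $\pm1$ were treated in sect.~\ref{sec:prel}.

Let $\zeta_0\in\{0,\pm3\}$. By \eqref{Dal}, $D$ preserves vanishing at
$\zeta_0$. By \eqref{first} and \eqref{lin}, $\lambda_n$ is regular there.
Equations \eqref{mono} and \eqref{lame} express each coefficient of
$\psi_n^\I$ linearly through the previous ones and their images under $D$.
So $K_n(\zeta_0)=0$ would force $Q_n=0$ at $\zeta_0$, and then
$K_{n-2}(\zeta_0)=0$ by \eqref{ends}. Descending, we contradict
$K_0,K_{-1}\ne0$.

At any other $\zeta_0$ the couplings are finite and distinct. Suppose that
$K_n=0\ne K_{n-2}$ there. Then $\psi_n^\II$ has leading exponent $n/2$, and
$\psi_n^\I$ has leading exponent $\rho\le-(n+1)/2$. So
$W(\psi_n,\sqrt\Delta\,\der_y\psi_n)$ is nonzero, with leading exponent
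$\rho+(n+1)/2$. By \eqref{poly} it is a constant and $\rho=-(n+1)/2$, that
is, $\dot K_n\ne0$. By \eqref{lin} the zero of $K_n$ is simple, and then
$K_{n+2}\ne0$ by \eqref{main}. By induction, two consecutive terms never
vanish together, so the above applies to every zero of $K_n$.

Finally, suppose that the factors of $X_n$ for two sets $S\ne S'$ both
vanish at $\zeta_0$, and let $\psi,\chi$ be their functions $\psi_n$. Then
$W(\psi,\chi)=O(y^{-1/2})$ is zero by \eqref{poly}, so
$(\chi^\I,\chi^\II)=g(y)(\psi^\I,\psi^\II)$. The two constant Wronskians just
found have ratio $g^2$, so $g$ is constant. Then $\prod(y-y_J)$, taken over
the symmetric difference of $S$ and $S'$, is the square of a rational
function of $w$. This is false, because it has simple zeros at the points
$w=1/(BJ^2)$.

\subsection{End of the proof}
By sect.~\ref{sec:HL} and analytic continuation,
\[
C^{-n(n+1)/2}\Psi_L(0,\ldots,0)=c(p)\,\Phi_L(\zeta).
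\]
The function $c$ is holomorphic for $|p|<1$, because the entries of $\Phi_L$
have no common zero. By (i), $c^2=X_n/(\Phi_L^t\Phi_L)$ is rational in
$\zeta$.

The function $J_3/J_2=-2/(1+\zeta)$ is a Hauptmodul for the group
$\Gamma_0(3)\cap\Gamma(2)$, with cusp values
$-2,-1,-\frac12,0,1,\infty$ \cite[sect.~2.5]{Rsum}. This group has no
elliptic points, so $\tau\mapsto\zeta$ is an unramified covering of
$\mathbb C\setminus\{0,\pm1,\pm3\}$. On that set $c^2$ therefore has no
poles, and only zeros of even order. Since the zeros of $X_n$ are simple, it
has no zeros there. At the five remaining points, which are real, $X_n\ne0$
and $\Phi_L^t\Phi_L>0$. So $c^2$ has no finite zero or pole and is constant.
At $p=0$ we have $C=1$ and $\zeta=0$, and sect.~\ref{sec:trig} gives
$c=\pm1$. This proves (ii).

\end{document}
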